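\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathsf M}
\newcommand{\NN}{\mathsf N}
\newcommand{\CC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\daff}{\delta_{\mathrm{aff}}}
\newcommand{\dfr}{\delta_{\mathrm{frac}}}
\newcommand{\Daff}{D_{\mathrm{aff}}}
\newcommand{\Caff}{C_{\mathrm{aff}}}
\newcommand{\CBE}{C_{\mathrm{BE}}}
\newcommand{\ent}{\operatorname{h}}
\newcommand{\eps}{\varepsilon}

\title[Dimension-free affine stability]{Dimension-Free Stability for the Affine Fractional Sobolev Inequality}
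\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the deficit in the affine fractional $L^2$-Sobolev inequality is equivalent to the Euclidean deficit of the best volume-preserving linear image of the function. This holds for every order $0<s<n/2$, with constants that are independent of the dimension and do not degenerate as $s\to0$. As a consequence, the best constant in the stability theorem of Fan--Li--Zhang has exact order $s/n$ for $0<s<1$ and $n\ge3$. The theorem extends to every fixed $s\ge1$, with a constant of exact order $1/n$.

\medskip
\noindent\textbf{Key words:} affine fractional Sobolev inequality, quantitative stability, dimension-free estimates, centroid bodies.
\end{abstract}

\maketitle

\section{Introduction}

The sharp Sobolev inequality admits a remainder term, and much recent work concerns its size. Let $n\ge2$, $0<s<n/2$ and $q=2n/(n-2s)$. For real $u\in\dot H^s(\R^n)$ put
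\[
[u]^2=\int_{\R^n}|\zeta|^{2s}|\widehat u(\zeta)|^2\,d\zeta,\qquad
\widehat u(\zeta)=\int_{\R^n}e^{-2\pi ix\cdot\zeta}u(x)\,dx .
\]
Another normalization would multiply all the energies and squared distances below by a common factor. By Lieb's theorem \cite{Lieb}, with the sharp constant $S_{n,s}$,
\[
\dfr(u):=[u]^2-S_{n,s}\|u\|_q^2\ge0 .
\]
Equality holds exactly on the set $\mathcal M$ of multiples, translates and dilates of $U(x)=(1+|x|^2)^{s-n/2}$. Extending a theorem of Bianchi--Egnell \cite{BE}, Chen--Frank--Weth \cite{CFW} proved that
\begin{equation}\label{eq:CFW}
\CBE\,d(u)^2\le\dfr(u)\le d(u)^2,\qquad d(u):=\inf_{V\in\mathcal M}[u-V].
\end{equation}
The best constant $\CBE=\CBE(n,s)$ is positive and smaller than $4s/(n+2s+2)$ \cite{CFW,Ko}. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that it has order $1/n$ when $s=1$. Chen--Lu--Tang then obtained
\begin{equation}\label{eq:CLT}
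\CBE\ge\beta\,\frac sn\quad(0<s<1,\ n\ge3),\qquad
\CBE\ge\frac{\beta_s}{n}\quad(1\le s<n/2),
\end{equation}
where $\beta>0$ is absolute and $\beta_s>0$ depends only on $s$; see \cite[Theorems 1.1, 1.4 and Remark 1.5]{CLT1} and \cite[Theorem 1.2]{CLT2}.

The affine Sobolev inequalities of Zhang \cite{Zh} and Lutwak--Yang--Zhang \cite{LYZ} replace the Euclidean energy by a smaller one that is invariant under $SL(n)$. Haddad--Ludwig \cite{HL} found the fractional version. Write $\av{\cdot}$ for the average over $\Sp$, let $m=\av{|\theta_1|^{2s}}$, and set
\[
A_\xi(u)=\int_{\R^n}|\xi\cdot\zeta|^{2s}|\widehat u|^2\,d\zeta,\qquad
\mathcal E(u)^2=m^{-1}\av{A_\xi(u)^{-n/2s}}^{-2s/n}.
\]
Their inequality says that, for $0<s<1$,
\[
\daff(u):=\mathcal E(u)^2-S_{n,s}\|u\|_q^2\ge0 .
\]
For higher orders, Bullion-Gauthier \cite{BG1,BG2} proved affine Sobolev inequalities and the existence of extremals.

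Fan--Li--Zhang \cite{FLZ} established stability for $0<s<1$:
\begin{equation}\label{eq:FLZ}
\Caff\,\Daff(u)^2\le\daff(u)\le\Daff(u)^2,\qquad \Daff(u):=\inf_{A\in SL(n)}d(u\circ A).
\end{equation}
They also showed that the best constant $\Caff=\Caff(n,s)$ is smaller than $4s/(n+2s+2)$. Its positivity is obtained by a profile decomposition, which gives no lower bound. Stability for the first-order affine $L^p$ inequality was proved subsequently in \cite{FLZ1,FLZ2,FLY}. Mar\'in Sola \cite{MS} derived stability for related affine problems from a quantitative centroid inequality whose exponent depends on the dimension.

Our main theorem determines the affine deficit of every function up to a factor that does not depend on the dimension.

\begin{theorem}\label{thm:main}
For every $s_0>0$ there is $c(s_0)>0$ with the following property. If $n\ge2$, $0<s<n/2$ and $s\le s_0$, then every $u\in\dot H^s(\R^n)$ satisfies
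\begin{equation}\label{eq:main}
c(s_0)\inf_{A\in SL(n)}\dfr(u\circ A)\le\daff(u)\le\inf_{A\in SL(n)}\dfr(u\circ A).
\end{equation}
In particular, \eqref{eq:FLZ} holds for all $0<s<n/2$, and $\Caff\ge c(s_0)\CBE$ for $s\le s_0$.
\end{theorem}

For $s=1$ the upper bound in \eqref{eq:main} is an identity, which reduces the affine problem to the Euclidean one. As noted in \cite{FLZ}, this identity is lost for fractional $s$. Theorem~\ref{thm:main} shows that the reduction survives up to a constant, which is absolute in the range $0<s<1$. Every Euclidean remainder term therefore has an affine counterpart.

The proof splits the deficit in two. Let $\mu_u$ be the angular density of $|\zeta|^{2s}|\widehat u|^2$. We first use Beckner's Hausdorff--Young inequality to bound $S_{n,s}\|u\|_q^2$ by the $L^{n/(n+2s)}$ quasi-norm of $\mu_u$. The difference between $\mathcal E(u)^2$ and this quasi-norm is the deficit in the polar $L_{2s}$ centroid inequality, and we prove a dimension-free stability estimate for it. A spectral argument and continuous symmetrization handle small deficits. An entropy argument handles the others.

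The use of centroid inequalities for affine Sobolev inequalities is due to Haddad--Jim\'enez--Montenegro \cite{HJM}. Cutting a perturbation at a fixed height, and passing from local to global estimates along a flow, are ideas taken from \cite{DEFFL}. Our use of random points and of Gaussian mixtures follows \cite{CFPP,APPS}.

The second theorem concerns the best constant in \eqref{eq:FLZ}.

\begin{theorem}\label{thm:const}
There are absolute constants $c,C>0$ such that, for $n\ge2$ and $0<s<n/2$,
\begin{equation}\label{eq:const}
\frac{c^{1+s}}{(1+s)^{s}}\,\CBE\le\Caff\le\min\Big\{\frac{4s}{n+2s+2},\ \frac{C^{1+s}}{(1+s)^{s}}\Big\}.
\end{equation}
Consequently, with an absolute $c'>0$ and with $c_s>0$ depending only on $s$,
\[
c'\,\frac sn\le\Caff\le\frac{4s}n\quad(0<s<1,\ n\ge3),\qquad
\frac{c_s}n\le\Caff\le\frac{4s}n\quad(1\le s<n/2).
\]
\end{theorem}

The proof also shows that $c(s_0)$ must tend to zero as $s_0\to\infty$. We do not determine the exact value of $\Caff$, nor its joint order in $n$ and $s$ for unbounded $s$.

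Section~\ref{sec:ang} describes the deficit in terms of $\mu_u$ and states the local estimate. Section~\ref{sec:glob} contains the global arguments, and Section~\ref{sec:proof} proves the two theorems. The spectral analysis behind the local estimate is given in Section~\ref{sec:spec}.

\section{Angular structure of the affine fractional Sobolev deficit}\label{sec:ang}

Throughout, $p=2s$, $r=n/p>1$, $\alpha=r/(r+1)$, and $B$ is the unit ball. The letters $c,C$ denote positive constants, which are absolute unless we say otherwise.

\subsection{Three functionals on the sphere}

A \emph{density} is a nonnegative, nonzero $\mu\in L^1(\Sp)$. For $\xi\in\R^n$ put $\CC\mu(\xi)=m^{-1}\av{\mu(\theta)|\xi\cdot\theta|^p}$, and define
\[
\NN(\mu)=\av{\mu^\alpha}^{1/\alpha},\qquad
\Phi(\mu)=\av{(\CC\mu)^{-r}}^{-1/r},\qquad
\MM(\mu)=\inf_{A\in SL(n)}\av{\mu(\theta)|A\theta|^p}.
\]
For $u\ne0$ let $\mu_u(\theta)=|\Sp|\int_0^\infty t^{n-1+p}|\widehat u(t\theta)|^2dt$. In polar coordinates,
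\begin{equation}\label{eq:dict}
\mathcal E(u)^2=\Phi(\mu_u),\qquad \inf_{A\in SL(n)}[u\circ A]^2=\MM(\mu_u).
\end{equation}

To a set $K\subset\R^n$ we attach $\mu_K(\theta)=(n+p)\int_0^\infty 1_K(t\theta)t^{n+p-1}dt$. Every density $\mu$ comes in this way from the star-shaped set
\[
K(\mu)=\{t\theta:0\le t\le\mu(\theta)^{1/(n+p)}\},\qquad |K(\mu)|=|B|\,\NN(\mu)^\alpha .
\]
Moving mass towards the origin along rays decreases $\mu_K$. Hence $\NN(\mu_K)\ge1$ whenever $|K|=|B|$.

The \emph{linear images} of $\mu$ are the densities of the sets $AK(\mu)$, $A\in SL(n)$. All three functionals are homogeneous of degree one and invariant under linear images; for $\Phi$ this follows from $\Phi(\mu)^{-r}=|\{\CC\mu\le1\}|/|B|$. Moreover $\MM(\mu)=\inf_A\av{\CC\mu(A\xi)}$, and $\CC\mu$ is positive and continuous on the sphere. So the infimum is attained, $\Phi\le\MM$ by Jensen's inequality, and $\Phi$ and $\MM$ are continuous under $L^1$ convergence of densities. By the reverse H\"older inequality,
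\begin{equation}\label{eq:dual}
\Phi(\mu)=\min\{\av{w\,\CC\mu}:\NN(w)=1\},
\end{equation}
and the minimizer is a multiple of $(\CC\mu)^{-r-1}$.

We call $\mu$ \emph{isotropic} if $\av{\mu\,\theta\otimes\theta}=\av\mu I/n$. This is equivalent to $\av\mu=\MM(\mu)$. One implication is the first variation in $A$. The other follows from Jensen's inequality and $\log|A\theta|^2\ge\theta\cdot\log(A^TA)\theta$. Thus every density has an isotropic linear image, known as its Lewis position \cite{Lew}.

We use the geometric Brascamp--Lieb inequality \cite{Ball,Bar} in the following form. If $\mu$ is isotropic, $\av\mu=1$, and $\psi$ is continuous and bounded below, then
\begin{equation}\label{eq:BL}
\int_{\R^n}\exp\big(-n\av{\mu(\theta)\psi(x\cdot\theta)}\big)\,dx\le\Big(\int_\R e^{-\psi}\Big)^n .
\end{equation}
The choice $\psi=|t|^p$ gives Ball's volume bound
\begin{equation}\label{eq:kappa}
\Phi\ge\kappa\,\MM,\qquad \kappa:=\frac1{nm}\Big(\frac{|B|}{|B_p^n|}\Big)^{p/n}=e^{O(1+s)}(1+s)^{-s},
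\end{equation}
where $B_p^n$ is the unit ball of $\ell_p^n$. The last estimate holds uniformly for $0<p<n$, because Stirling's formula gives $|B_p^n|^{p/n}\asymp2^p(1+p)/n$, $|B|^{1/n}\asymp n^{-1/2}$ and $m=e^{O(1+p)}((1+p)/n)^{p/2}$.

\subsection{A Sobolev inequality for the angular density}

Beckner's theorem \cite{Be75} states that for $1\le a\le2$ and $1/a+1/b=1$, the Fourier transform from $L^a(\R^n)$ to $L^b(\R^n)$ attains its norm on Gaussians.

\begin{proposition}\label{pr:four}
Every $0\ne u\in\dot H^s(\R^n)$ satisfies $S_{n,s}\|u\|_q^2\le\NN(\mu_u)$.
\end{proposition}

\begin{proof}
Let $k>0$ be measurable and homogeneous of degree one, with $\av{k^{-n}}=1$. We claim that
\begin{equation}\label{eq:hls}
S_{n,s}\int k^{-p}|\widehat f|^2\,d\zeta\le\|f\|_{q'}^2,\qquad q'=\frac{2n}{n+2s},
\end{equation}
for real integrable simple functions $f$. By duality and Cauchy--Schwarz, \eqref{eq:hls} gives $S_{n,s}\|u\|_q^2\le\av{k^p\mu_u}$. Taking $k^p$ proportional to $(\mu_u+\eps)^{-1/(r+1)}$ on the sphere and letting $\eps\to0$ then proves the proposition.

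Write $f=\omega\varphi^{-n/2-s}$ with $\omega=\operatorname{sgn}f$ and $\varphi>0$, and put $f_z=\omega\varphi^{-n/2-z}$. Normalize $f$ so that
\[
\|f\|_{q'}^{q'}=\int|\omega|\varphi^{-n}=I_0:=\int(1+|x|^2)^{-n}dx=\frac{\pi^{n/2}\Gamma(n/2)}{\Gamma(n)} .
\]
Let $\Psi(t,\cdot)$ be $t^n$ times the Fourier transform of $\omega e^{-\pi t^2\varphi}$, and set
\[
F(\lambda)=\int_{\R^n}\!\int_0^\infty\Psi(t,\zeta)\,\overline{\Psi(\lambda k(\zeta)/t,\zeta)}\,\frac{dt}t\,d\zeta,\qquad
W(z)=\int_0^\infty\lambda^{2z}F(\lambda)\frac{d\lambda}\lambda .
\]
For $0\le\operatorname{Re}z\le s$ these integrals converge absolutely. Indeed, $\Psi$ is a finite sum of products $t^ne^{-ct^2}v(\zeta)$ with $v\in L^2\cap L^\infty$, and $|\{k\le t\}|=|B|t^n$. Substituting $\lambda=tt'/k(\zeta)$ gives
\begin{equation}\label{eq:mellin}
W(z)=\tfrac14\pi^{-n-2z}\,\Gamma(\tfrac n2+z)^2\int k^{-2z}\,\widehat{f_z}\,\overline{\widehat{f_{\bar z}}}\,d\zeta .
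\end{equation}
A superscript $\circ$ refers to the model $\omega=1$, $\varphi=1+|x|^2$, $k=|\zeta|$, for which \eqref{eq:mellin} also holds. Gaussian integration gives
\[
\Psi^\circ=e^{-\pi t^2-\pi|\zeta|^2/t^2},\qquad
F^\circ(\lambda)=\frac{(\lambda+\lambda^{-1})^{-n}}{|\Sp|},\qquad
W^\circ(i\tau)=\tfrac14\pi^{-n}|\Gamma(\tfrac n2+i\tau)|^2I_0 .
\]
By \eqref{eq:mellin} and Plancherel's theorem, $|W(i\tau)|\le W^\circ(i\tau)$ for real $\tau$. Since $\lambda^{2s}=e^{-2s|\log\lambda|}+(\lambda^{2s}-\lambda^{-2s})1_{\lambda>1}$, we have
\[
W(s)=\int_\R\frac{s\,W(i\tau)}{\pi(s^2+\tau^2)}\,d\tau+\int_1^\infty(\lambda^{2s}-\lambda^{-2s})F(\lambda)\frac{d\lambda}\lambda ,
\]
and likewise for $W^\circ(s)$. It therefore suffices to prove $|F(\lambda)|\le F^\circ(\lambda)$ for $\lambda\ge1$. For then $W(s)\le W^\circ(s)$, and \eqref{eq:hls} follows from Lieb's inequality applied to the model.

Let $b=1+\lambda^2\ge2$, with conjugate exponent $a=b/\lambda^2$. Write $\zeta=\rho\theta$ with $k(\theta)=1$. Then $d\zeta=dv(\rho)\,d\nu(\theta)$, where $dv=|\Sp|\rho^{n-1}d\rho$ and $\nu$ is a probability measure. Put
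\[
H(t,\rho)=\|\Psi(t,t\rho\,\cdot)\|_{L^b(\nu)},\qquad
P^a=\int\|H(t,\cdot)\|_{L^b(v)}^a\,dv(t).
\]
Substitute $\rho=tt'/\lambda$ in $F$ and apply H\"older's inequality in $\theta$. Then apply it in $t'$ and in $t$, and use Minkowski's integral inequality with $a\le b$. This yields
\[
|\Sp|\,|F(\lambda)|\le\lambda^{-n}\iint H(t,t'/\lambda)H(t',t/\lambda)\,dv(t)\,dv(t')\le\lambda^{-n+2n/b}P^2 .
\]
The function $\Psi(t,t\,\cdot)$ is the Fourier transform of $(\omega e^{-\pi t^2\varphi})(\cdot/t)$. By Beckner's theorem, $P^a$ is at most a constant times
\[
\int t^n\!\int|\omega|e^{-a\pi t^2\varphi}\,dx\,dv(t),
\]
with equality for the model. This integral depends on $f$ only through $I_0$. Since $H^\circ=e^{-\pi(t^2+\rho^2)}$, we obtain $P^2\le a^{-n/a}b^{-n/b}=b^{-n}\lambda^{2n/a}$. Hence $|\Sp||F(\lambda)|\le(\lambda/b)^n=|\Sp|F^\circ(\lambda)$.
\end{proof}

\subsection{Local comparison at the uniform density}

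By Proposition~\ref{pr:four}, it remains to compare $\Phi-\NN$ with $\MM-\NN$. The next result, proved in Section~\ref{sec:spec}, does this near $\mu=1$.

\begin{proposition}\label{pr:local}
There is an absolute $c\in(0,1)$ such that the following holds with $\eps_0=c^{1+p}$. If $\mu$ is isotropic, $\av\mu=1$ and $1-\NN(\mu)\le\eps_0/r$, then $\Phi(\mu)\ge\frac12(1+\NN(\mu))$.
\end{proposition}

\section{Global comparison}\label{sec:glob}

\subsection{Continuous symmetrization}

The inequality $\Phi\ge\NN$ is due to Lutwak--Zhang \cite{LZ} for $p\ge1$, and to Adamczak--Paouris--Pivovarov--Simanjuntak \cite{APPS} for $p<1$. We need its proof along a continuous path. The argument is adapted from \cite{BLL,CFPP}, and part (iii) is a polar form of the Orlicz centroid inequality \cite{LYZo}.

\begin{lemma}\label{lem:flow}
\textup{(i)} Let $K$ be a finite union of convex polytopes with $|K|=|B|$. There is an $L^1$-continuous family $(K_t)_{t\ge0}$ of subsets of a fixed ball, all of volume $|B|$, such that $K_0=K$, $K_j\to B$ along the integers, and $\Phi(\mu_{K_t})$ is nonincreasing.

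\textup{(ii)} Every density satisfies $\Phi(\mu)\ge\NN(\mu)$.

\textup{(iii)} Let $y$ be uniform in a bounded set of volume $|B|$, and let $y^*$ be uniform in $B$. If $\phi:\R\to\R$ is even and convex, then for every $a\in\R$,
\[
|\{\xi:\E\phi(\xi\cdot y)<a\}|\le|\{\xi:\E\phi(\xi\cdot y^*)\le a\}| .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Each line parallel to $e$ meets $K$ in finitely many intervals. Slide them so that the heights of their midpoints above $e^\perp$ decay exponentially at unit rate, and merge intervals when they meet. This gives an $L^1$-continuous path inside any centered ball containing $K$. It ends at the Steiner symmetral of $K$, which is again a finite union of polytopes. Reparametrize the path by a unit interval, and repeat with directions for which the successive symmetrals converge to $B$ in $L^1$ \cite{BLL}.

Let $Q\subset\R^k$ be closed, convex and symmetric, and let $y_1,\dots,y_k$ be independent and uniform in $K_t$. We claim that
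\begin{equation}\label{eq:mono}
\int_{|\xi|\le R}\PP\{(\xi\cdot y_1,\dots,\xi\cdot y_k)\in Q\}\,d\xi
\end{equation}
is nondecreasing in $t$. Fix $\xi\cdot e$ and the projections of the $y_j$ onto $e^\perp$. By Pr\'ekopa's theorem, integrating over the remaining components of $\xi$ gives an even log-concave function of the heights $(y_j\cdot e)_j$. Its integral over a box with given side lengths is an even log-concave function of the center. It therefore does not decrease as the center moves radially towards the origin. Between merging times the heights range over finitely many boxes moving in this way, and the claim follows.

The function $\prod_je^{-|t_j|^p/k}$ is a mixture of indicators of centered boxes. Hence $\int_{|\xi|\le R}(\E e^{-|\xi\cdot y_1|^p/k})^kd\xi$ is nondecreasing. As $k\to\infty$ and then $R\to\infty$, it tends to $\int\exp(-\E|\xi\cdot y_1|^p)\,d\xi$, which is a fixed multiple of $\Phi(\mu_{K_t})^{-r}$. This proves (i), and shows that $\Phi(\mu_K)\ge1$.

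If $\NN(\mu)=1$, approximate $K(\mu)$ in the measure $(1+|y|^p)\,dy$ by finite unions of cubes of total volume $|B|$. Their densities converge to $\mu$ in $L^1$, which gives (ii). By a similar approximation, $B$ maximizes \eqref{eq:mono} among bounded sets of its volume. For (iii), take $Q=\{\sum_j\phi(t_j)\le ka\}$, apply the law of large numbers as $k\to\infty$, and let $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:trunc}
Every density satisfies $\Phi-\NN\ge\frac12\min\{\MM-\NN,\ \eps_0\NN/r\}$.
\end{corollary}

\begin{proof}
By homogeneity and the approximation above, it suffices to show that
\[
\Phi(\mu_K)-1\ge\tfrac12\min\{\MM(\mu_K)-1,\ \eps_0/r\}
\]
for $K$ as in Lemma~\ref{lem:flow}(i). Recall that $\NN(\mu_{K_t})\ge1$. Whenever $\MM(\mu_{K_t})\le1+\eps_0/r$, Proposition~\ref{pr:local} applies to the normalized isotropic image of $\mu_{K_t}$. It gives $\Phi(\mu_{K_t})-1\ge\frac12(\MM(\mu_{K_t})-1)$. If the condition holds at $t=0$, we are done. Otherwise $\MM(\mu_{K_t})=1+\eps_0/r$ for some $t$, by continuity, and we use $\Phi(\mu_K)\ge\Phi(\mu_{K_t})$.
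\end{proof}

\subsection{Comparison up to an additive error}

We now remove the truncation in Corollary~\ref{cor:trunc}, at the cost of an error of the same size. In this subsection constants may depend on $s_0$, and subscripts show any further dependence. For $\NN(\mu)=1$ put $J(\mu)=(\MM(\mu)-1)/p$.

\begin{proposition}\label{pr:coarse}
Let $s\le s_0$, $\NN(\mu)=1$ and $\Phi(\mu)=1+p\Delta$. Then $J(\mu)\le C(\Delta+1/n)$.
\end{proposition}

Let $G,G'$ be independent standard Gaussian vectors in $\R^n$, let $g$ be a standard normal variable, and let $\ent$ denote differential entropy. We use the entropy inequality $\E_\nu f\le\operatorname{KL}(\nu|\sigma)+\log\E_\sigma e^f$, concentration on the sphere and in Gauss space, and Talagrand's inequality $W_2^2(\nu,\gamma)\le2\operatorname{KL}(\nu|\gamma)$ for the standard Gaussian measure $\gamma$; see \cite{Led}.

Let $\theta\in\Sp$ be independent of $G'$, with density $\mu^\alpha$ relative to the uniform probability. Put
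\[
\varrho=\mu(\theta)^{1/(n+p)},\qquad Z=|G'|\varrho\,\theta,\qquad \ell(t)=(t^p-1)/p\ge\log t .
\]
The density of $Z$ is $(2\pi)^{-n/2}e^{-\|z\|^2/2}$, where $\|\cdot\|$ is the gauge of $K(\mu)$. It is thus a rearrangement of the Gaussian density, and $\ent(Z)=\ent(G)$. Linear images of $\mu$ correspond to linear images of $Z$. The relative entropy of $\theta$ is $n\E\log\varrho\ge0$. Since $\E\varrho^p=\av\mu$ and $\E\varrho^{-n}\le1$,
\begin{equation}\label{eq:rho}
\E(\log\varrho)_-\le\frac1n,\qquad J(\mu)\le\E\ell(\varrho)_+\le\frac{\av\mu-1}p+\frac1n .
\end{equation}

Let $w$ be the minimizer in \eqref{eq:dual}. Construct $\varrho_w$ and $X$ from $w$ in the same way, independently of $Z$. With $Y=X\cdot Z/\sqrt n$ and $Y_0=G\cdot G'/\sqrt n$, we have
\begin{equation}\label{eq:Y}
\E|Y|^p=(1+p\Delta)\,\E|Y_0|^p,\qquad \MM(\mu),\ \MM(w)\le C(1+\Delta).
\end{equation}
The second statement follows from \eqref{eq:dual} and \eqref{eq:kappa}. We are free to replace $(X,Z)$ by $(AX,A^{-T}Z)$ with $A\in SL(n)$.

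\begin{proof}[Proof of Proposition~\ref{pr:coarse} for $p<2$]
This argument uses only \eqref{eq:Y} and $\NN(w)=\NN(\mu)=1$, so it is symmetric in $w$ and $\mu$.

\emph{Step 1: an almost quadratic test function.} For $M\ge1$ let
\[
\phi_M(t)=M^2\ell\big(\sqrt{1+t^2/M^2}\big).
\]
We claim that
\begin{equation}\label{eq:A}
\E\phi_M(Y)-\E\phi_M(Y_0)\le M^2(\Delta+4/n).
\end{equation}
For $a\ge0$,
\begin{equation}\label{eq:sub}
\frac{(a+t^2)^{p/2}-a^{p/2}}p=\frac1{2\Gamma(1-p/2)}\int_0^\infty(1-e^{-vt^2})\,e^{-av}\,v^{-1-p/2}\,dv .
\end{equation}
Take $a=0$ and $a=M^2$, and write $e^{-vt^2}=\E\cos(\sqrt{2v}\,gt)$. This shows that
\[
\frac{|t|^p}p-M^{p-2}\phi_M(t)=\int_0^\infty(1-\cos\lambda t)\,\Lambda(d\lambda),
\]
where $\Lambda\ge0$ is dominated by the corresponding measure for $|t|^p/p$. The latter is $b_p\lambda^{-1-p}d\lambda$ with $b_p=2\Gamma(1+p)\sin(\pi p/2)/(\pi p)\le2$.

By H\"older's and Beckner's inequalities, $\E\cos\lambda Y$ is bounded by a constant times the product of the $L^a$ norms of the densities of $X$ and $Z$, for $1\le a\le2$. These norms have their Gaussian values. If $\lambda\le\sqrt n$ and $a=1+\lambda^2/n$, both inequalities are equalities for $G,G'$. Hence $\E\cos\lambda Y\le\E\cos\lambda Y_0$ in this range. For $\lambda\ge\sqrt n$, the choice $a=2$ gives $\E\cos\lambda Y\le(2\lambda/\sqrt n)^{-n/2}$, while $\E\cos\lambda Y_0>0$. Therefore
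\[
\int_0^\infty(\E\cos\lambda Y_0-\E\cos\lambda Y)\,\Lambda(d\lambda)\ge-4/n .
\]
Together with \eqref{eq:Y} and $\E|Y_0|^p\le1$, this proves \eqref{eq:A}.

\emph{Step 2: a crude bound.} Take $\mu$ isotropic. Let $\psi(t)=\frac12\ell(|t|)$ for $|t|\le1$ and $\psi(t)=2\ell(|t|)$ otherwise. Then $\int e^{-\psi}\le6$. The identity $\ell(\varrho|t|)=\varrho^p\ell(|t|)+\ell(\varrho)$ gives
\[
2\phi_1(\varrho t)\ge2\ell(\varrho|t|)_+\ge\varrho^p\psi(t)+\tfrac12\ell(\varrho)_+-2(\log\varrho)_- .
\]
Put $t=X'\cdot\theta$ with $X'=|G'|X/\sqrt n$. Conditioning on $|G'|$ shows that $\ent(X')\ge-Cn$. By \eqref{eq:BL} and the Gibbs variational principle,
\[
\E\varrho^p\psi(t)=\av{\mu(\theta)\,\E\psi(X'\cdot\theta)}\ge\MM(\mu)\big(\ent(X')/n-\log6\big)\ge-C\,\MM(\mu).
\]
Now \eqref{eq:rho}, \eqref{eq:Y} and \eqref{eq:A} yield $J(\mu)\le C(1+\Delta)$, and the same holds for $w$. This settles the case $\Delta\ge1$. From now on we may assume that $J(\mu),J(w)\le J_0$, with $J_0$ absolute.

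\emph{Step 3: a regularized variational problem.} Let $0<\tau\le1$, $M^2\ge2/\tau$ and $\chi(y)=\E\phi_M(\sqrt y\,Y_0)$. Since
\[
\chi'(y)=\tfrac12\E\big[Y_0^2(1+yY_0^2/M^2)^{p/2-1}\big],
\]
we have
\begin{equation}\label{eq:chi}
c\,(1+y/M^2)^{p/2-1}\le\chi'(y)\le\tfrac12,\qquad -3M^{-2}\le\chi''\le0 .
\end{equation}
Also, $y\chi'(y)$ is increasing, with derivative at least $c$ on $[0,1]$. Put
\[
b=\tau+2\chi'(1)\in[c,2],\qquad \Theta(y)=\chi(y)+\tfrac\tau2y-\tfrac b2\log y .
\]
Then $\Theta$ is minimal at $y=1$, and $\Theta(y)\ge\Theta(1)+c$ for $y\le\frac12$. None of these constants depends on $\tau$ or $M$.

For $A\in SL(n)$ and a random vector $X'$ independent of $Z$, with finite variance and entropy, define
\[
\mathcal F(X',A)=\E\phi_M\Big(\frac{X'\cdot Z}{\sqrt n}\Big)+\frac\tau{2n}\E|AX'|^2-\frac bn\big(\ent(X')-\ent(G)\big).
\]
We claim that there is $c_1>0$, independent of $\tau$, such that for $M\ge M(\tau)$,
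\begin{equation}\label{eq:F}
\mathcal F(X',A)\ge\chi(1)+\frac\tau2+c_1J(\mu)-\frac{C_\tau}n .
\end{equation}

For fixed $A$, the minimizing $X'$ has density proportional to
\[
e^{-V(x)-\tau|Ax|^2/2b},\qquad V(x)=\frac nb\,\E\phi_M\Big(\frac{x\cdot Z}{\sqrt n}\Big).
\]
Since $e^{-V}$ is integrable, the normalizing integral tends to zero as $A\to\infty$ in $SL(n)$. So $\mathcal F$ has a joint minimizer. After replacing $(X',Z)$ by $(AX',A^{-T}Z)$, we may assume that $A=I$ there. The first variation in $A$ gives $\E X'\otimes X'=yI$ for some $y>0$.

By \eqref{eq:sub} and the exponential formula for Poisson processes, $e^{-V(x)}=\E e^{-x\cdot\Sigma x/2}$. Here $\Sigma\ge0$ is a Poisson sum of rank-one matrices, which converges because $\E|Z|^p<\infty$. Hence $X'$ is a mixture of centered Gaussians whose random covariance $\Gamma$ satisfies
\[
0\le\Gamma\le(2/\tau)I,\qquad \E\Gamma=yI .
\]
Put $\xi=\theta\cdot\Gamma\theta$. Then $\xi\le M^2$, $\E[\xi\mid\theta]=y$, and the first term of $\mathcal F$ equals $\E\chi(\varrho^2\xi)$. By \eqref{eq:chi},
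\[
\chi(\varrho^2\xi)\ge\chi(\xi)+\xi\big(c\,\ell(\varrho)_+-(\log\varrho)_-\big).
\]
Let $J'=\E\ell(\varrho)_+\ge J(\mu)$, and let $H=\ent(G)+\frac n2\log y-\ent(X')\ge0$ be the relative entropy of $X'$ with respect to $\sqrt y\,G$. Expanding $\chi$ at $y$, we obtain
\begin{equation}\label{eq:F2}
\mathcal F\ge\Theta(y)+\frac{bH}n+y\Big(cJ'-\frac1n\Big)-\frac2{M^2}\E(\xi-y)^2 .
\end{equation}

Suppose first that $y\le\frac12$. Then $\Theta(y)\ge\Theta(1)+c$, and the last term is at most $8/(\tau M)^2$ in size. Since $J(\mu)\le J_0$, \eqref{eq:F} follows for large $M$.

If $y>\frac12$, it suffices to prove that
\begin{equation}\label{eq:var}
\E(\xi-y)^2\le C_\tau\big(J'+(H+1)/n\big),
\end{equation}
because the last term of \eqref{eq:F2} is then absorbed for large $M$. Let $y_\Gamma=\operatorname{tr}\Gamma/n$. The function $\theta\mapsto\theta\cdot\Gamma\theta$ is $4/\tau$-Lipschitz on the sphere, with mean $y_\Gamma$. The relative entropy of $\theta$ is at most $nJ'$. Concentration and the entropy inequality therefore give
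\[
\E(\xi-y_\Gamma)^2\le C_\tau(J'+1/n).
\]
In the same way, $\E(|X'|-\sqrt{ny})^2\le Cy(H+1)$. Conditioning on $\Gamma$ gives $\E(|X'|-\sqrt{ny_\Gamma})^2\le C/\tau$. As $y,y_\Gamma\le2/\tau$, these two bounds imply $\E(y_\Gamma-y)^2\le C_\tau(H+1)/n$. This proves \eqref{eq:var}, and hence \eqref{eq:F}.

\emph{Step 4: conclusion.} Take $w$ isotropic and put $j=J(w)+1/n$. By \eqref{eq:rho},
\[
\eta:=\PP(\varrho_w>R)\le j/\log R\le\tfrac12
\]
for large $R$. Let $X'$ be $X$ conditioned on $\varrho_w\le R$. Then $\ent(X')=\ent(G)+\log(1-\eta)$ and $\E|X'|^2/n\le1+4R^2j$. Apply \eqref{eq:F} with $A=I$, and use $\phi_M\ge0$ and $\chi(1)\le\frac12$. We get
\begin{align*}
\E\phi_M(Y)&\ge(1-\eta)\,\E\phi_M(X'\cdot Z/\sqrt n)\\
&\ge\chi(1)+c_1J(\mu)-\Big(\frac{\frac12+c_1J_0}{\log R}+2\tau R^2\Big)j-\frac{C_\tau}n .
\end{align*}
Choose $R$ and then $\tau$ so that the bracket is at most $c_1/2$, and fix $M$ accordingly. Since $\chi(1)=\E\phi_M(Y_0)$, \eqref{eq:A} gives
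\[
J(\mu)\le\tfrac12J(w)+C(\Delta+1/n).
\]
The same inequality holds with $\mu$ and $w$ exchanged. Adding the two finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:coarse} for $p\ge2$]
By \eqref{eq:Y} we may assume that $\Delta\le1$. The set $K(w)$ is a dilate of the symmetric convex body $\{\CC\mu\le1\}$, so $X$ is log-concave. Choose the position in which $\E X\otimes X=yI$, and put
\[
\beta=\E Y^2-1=y\,\E\varrho^2-1 .
\]
We have $y\ge1$ because $\ent(X)=\ent(G)$, and $\E\varrho^2\ge1$ by Jensen's inequality. By \eqref{eq:Y}, $\beta\le C$. Thus the one-dimensional marginals of $X$ are log-concave with variance in $[1,C]$. Their densities and fourth moments are therefore bounded by $C$ \cite{BGVV}.

\emph{Step 1: reduction to the second moment.} Let $\phi$ be even and convex, with growth at most $|t|^p$. We claim that
\begin{equation}\label{eq:orl}
\E\phi(Y)\ge\E\phi(Y_0).
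\end{equation}
Indeed, $X$ is a uniform point of $K(w)$ times an independent scalar whose law does not depend on $w$. Averaging over this scalar preserves convexity. By Lemma~\ref{lem:flow}(iii), the sublevel sets of $z\mapsto\E\phi(X\cdot z/\sqrt n)$ are no larger in volume than those for $G$, which are centered balls. Since the density of $Z$ is a rearrangement of the Gaussian density, \eqref{eq:orl} follows by integrating over the levels.

Fix an even $\psi_1\in C_c^\infty(-2,2)$ equal to $-t^2/2$ on $[-1,1]$. For $0<\eps<1$ let $\psi(t)=\eps^2\psi_1(t/\eps)$. The function $t^2/2+\psi$ vanishes on $[-\eps,\eps]$ and has bounded second derivative. Hence $|t|^p-c_\eps(t^2/2+\psi)$ is convex for some $c_\eps>0$. By \eqref{eq:orl} and \eqref{eq:Y},
\begin{equation}\label{eq:beta}
\beta/2\le C_\eps\Delta+|\E\psi(Y)-\E\psi(Y_0)| .
\end{equation}

\emph{Step 2: comparison with Gaussians.} We show that
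\begin{equation}\label{eq:clt}
|\E\psi(Y)-\E\psi(Y_0)|\le C\sqrt\eps\,\beta+C_\eps/n .
\end{equation}
The relative entropies of $X$ and $Z$ with respect to $G$ are $\frac n2(y-1)$ and $\frac n2(\E\varrho^2-1)$. Both are at most $n\beta/2$. By Talagrand's inequality we can couple $z_1=Z/\sqrt n$ with $z_0=G/\sqrt n$ so that $D=z_1-z_0$ satisfies $\E|D|^2\le\beta$. It follows that $|\E z_0\cdot D|\le\beta$. Likewise, $v=|X|/\sqrt n$ satisfies $\E(v-1)^2\le2\beta+C/n$.

Let $\chi(z)=\E\psi(X\cdot z)$. The bounds on the marginals give $|\nabla\chi|\le C\eps$ everywhere, and
\[
\|\nabla^2\chi(z)\|\le C\,\PP(|X\cdot z|\le2\eps)^{1/2}\le C\sqrt\eps\qquad\text{for }|z|\ge\tfrac12 .
\]
Treating $|D|\le\frac14$ and $|D|>\frac14$ separately, we find
\[
|\chi(z_1)-\chi(z_0)-\nabla\chi(z_0)\cdot D|\le C\sqrt\eps\,|D|^2+C|D|1_{|z_0|<3/4}.
\]
The right side has expectation at most $C\sqrt\eps\,\beta+C/n$.

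For the linear term put $a(t)=\E\psi''(tg)$. Then $|a|\le C$, and $|a|+|a'|\le C\eps$ on $[\frac12,\infty)$. For fixed $x$, write
\[
\psi'(x\cdot z_0)=a(|x|/\sqrt n)\,x\cdot z_0+e(x,z_0).
\]
Since $\psi'$ is odd, $e$ contains only Hermite degrees at least three. Mehler's formula then gives
\[
|\E e(x,z_0)e(x',z_0)|\le\|\psi''''\|_\infty^2\,|x\cdot x'/n|^3 .
\]
Thus $\nabla\chi(z_0)=Qz_0+e(z_0)$ with $Q=\E\,a(v)X\otimes X$. If $X'$ is an independent copy of $X$, then
\[
\E|e(z_0)|^2\le C_\eps\,\E(X\cdot X')^4/n^3\le C_\eps/n .
\]
By rearrangement, $\PP(v<\frac12)\le\PP(|z_0|<\frac12)\le C/n$. Hence
\[
\|Q-a(1)yI\|^2\le C\,\E(a(v)-a(1))^2\le C\eps^2\beta+C/n .
\]
Combining these bounds gives
\[
|\E\nabla\chi(z_0)\cdot D|\le C\eps\beta+C_\eps\sqrt{\beta/n}\le C\eps\beta+C_\eps/n ,
\]
after enlarging the constants.

Finally, $\E\chi(z_0)=\E\bar\psi(v)$, where $\bar\psi(t)=\E\psi(tg)$. From $\bar\psi'(t)=t\,a(t)$ and $|\bar\psi|\le C\eps^2$ we get
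\[
\big|\bar\psi(t)-\bar\psi(1)-\tfrac12a(1)(t^2-1)\big|\le C\eps(t-1)^2\qquad(t\ge0).
\]
So $|\E\chi(z_0)-\bar\psi(1)|\le C\eps(\beta+1/n)$. In the same way $|\E\psi(Y_0)-\bar\psi(1)|\le C/n$. This proves \eqref{eq:clt}.

\emph{Step 3: conclusion.} Fix $\eps$ small. By \eqref{eq:beta}, \eqref{eq:clt} and \eqref{eq:rho},
\[
\E(\varrho^2-1)_+\le\beta+2/n\le C(\Delta+1/n).
\]
This controls both $\E[\ell(\varrho)_+;\varrho\le2]$ and $\eta=\PP(\varrho>2)$. Apply \eqref{eq:dual} and Lemma~\ref{lem:flow}(ii) to $\mu1_{\varrho\le2}$. This gives
\[
\E[|Y|^p;\varrho\le2]\ge(1-\eta)^{1/\alpha}\,\E|Y_0|^p\ge(1-2\eta)\,\E|Y_0|^p .
\]
On the other hand, $\E[|Y|^p\mid\theta]\ge\varrho^p$ by Jensen's inequality. By \eqref{eq:Y}, $\E[\varrho^p;\varrho>2]\le C(\Delta+\eta)$. Hence $J(\mu)\le\E\ell(\varrho)_+\le C(\Delta+1/n)$.
\end{proof}

\section{Proof of the comparison theorem and of the bounds on the constant}\label{sec:proof}

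\subsection{Proof of Theorem~\ref{thm:main}}

Let $\NN(\mu)=1$ and $\Phi(\mu)=1+p\Delta$. Corollary~\ref{cor:trunc} says that $\Delta\ge\frac12\min\{J(\mu),\eps_0/n\}$. So either $J(\mu)\le2\Delta$, or $1/n\le2\Delta/\eps_0$. In the second case Proposition~\ref{pr:coarse} gives $J(\mu)\le C\Delta$, with $C$ depending only on $s_0$. By homogeneity there is $c(s_0)\in(0,1]$ such that
\[
\Phi-\NN\ge c(s_0)(\MM-\NN)
\]
for every density. Apply this to $\mu_u$. By \eqref{eq:dict} and Proposition~\ref{pr:four},
\begin{align*}
\daff(u)&=(\Phi-\NN)+(\NN-S_{n,s}\|u\|_q^2)\\
&\ge c(s_0)\big(\MM-S_{n,s}\|u\|_q^2\big)=c(s_0)\inf_{A\in SL(n)}\dfr(u\circ A).
\end{align*}
The upper bound in \eqref{eq:main} is the inequality $\Phi\le\MM$. The last assertion follows by applying \eqref{eq:CFW} to $u\circ A$. \qed

\subsection{Proof of Theorem~\ref{thm:const}}

Apply Corollary~\ref{cor:trunc} to $\mu_u$. If the minimum is its first entry, the argument above gives $\daff(u)\ge\frac12\CBE\Daff(u)^2$. Otherwise $\Phi\ge(1+\eps_0/2r)\NN$. Then Proposition~\ref{pr:four} and \eqref{eq:kappa} give
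\[
\daff(u)\ge\Phi-\NN\ge\frac{\eps_0}{4r}\Phi\ge\frac{\eps_0\kappa}{4r}\MM\ge\frac{\eps_0\kappa}{4r}\Daff(u)^2,
\]
where the last step uses $0\in\mathcal M$. Since $\CBE\le2/r$, the lower bound in \eqref{eq:const} follows.

For the first upper bound, let $u\ge0$ be radial and decreasing. Then $\mu_u$ is constant, so $\daff(u)=\dfr(u)$ and $[u\circ A]\ge[u]$. Orthogonal projection and the equation satisfied by $U$ give
\[
d(v)^2=[v]^2-S_{n,s}\sup_V\Big(\int vV^{q-1}\Big)^2,
\]
where $V$ runs over the positive elements of $\mathcal M$ with $\|V\|_q=1$. By the Hardy--Littlewood rearrangement inequality, the supremum for $u\circ A$ is at most that for $u$. Hence $\Daff(u)=d(u)$. This applies, for small $t$, to
\[
u_t=U\Big(1+t\Big(\omega^2-\frac1{n+1}\Big)\Big),\qquad \omega=\frac{1-|x|^2}{1+|x|^2}.
\]
The perturbation corresponds to a spherical harmonic of degree two on $\mathbb S^n$. Therefore $\dfr(u_t)/d(u_t)^2\to4s/(n+2s+2)$ as $t\to0$ \cite{CFW,Ko}.

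For the second upper bound, choose $u_j$ so that $\mu_{u_j}$ has mean one and is constant on, and supported in, the caps of radius $1/j$ around $\pm e_1,\dots,\pm e_n$. These densities are isotropic, so $\MM=1$. As $j\to\infty$ we have $\NN\to0$ and $\Phi\to\kappa$. By \eqref{eq:CFW} and Proposition~\ref{pr:four},
\[
\Daff(u_j)^2\ge\inf_{A\in SL(n)}\dfr(u_j\circ A)\ge1-\NN(\mu_{u_j}),\qquad \daff(u_j)\le\Phi(\mu_{u_j}).
\]
Thus both $\Caff$ and the best constant in \eqref{eq:main} are at most $\kappa$. Now \eqref{eq:kappa} completes the proof of \eqref{eq:const}. The last assertions of the theorem follow from \eqref{eq:CLT}. \qed

\section{Spectral analysis near the uniform density}\label{sec:spec}

It remains to prove Proposition~\ref{pr:local}. From Section~\ref{sec:glob} we use only Lemma~\ref{lem:flow}(ii). All norms are taken with respect to the uniform probability on $\Sp$.

\subsection{Exponential integrability}

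By the Funk--Hecke formula, $\CC$ annihilates odd spherical harmonics. On harmonics of degree $2j$ it acts by
\[
\rho_{2j}=(-1)^j\frac{(-s)_j}{(n/2+s)_j}.
\]
See \cite[Section 5]{FLZ}; the computation there is valid for every $s>0$. The numbers $|\rho_{2j}|$ are nonincreasing, and
\begin{equation}\label{eq:gap}
\rho_2=\frac1{r+1},\qquad |\rho_4|=\frac{|s-1|}{n/2+s+1}\,\rho_2\le\frac1{2(r+1)} .
\end{equation}
Put $\CC_0f=\CC f-\av f$.

\begin{lemma}\label{lem:exp}
There is $1\le L\le C^{1+p}$ such that, whenever $\|f\|_2\le1$,
\[
|\CC_0f|\le L,\qquad \av{\exp(2r|\CC_0f|/L)}\le2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Cauchy--Schwarz and
\[
m^{-1}\av{|\theta_1|^{2p}}^{1/2}\le(\E|g|^{2p})^{1/2}/\E|g|^p\le C^{1+p}.
\]
For the second, let $d=n-1$, $2\le k<\infty$ and $k'=k/(k-1)$. The sharp Sobolev inequality on $\mathbb S^d$ \cite{Lieb,Be93} reads
\[
\|f\|_k^2\le\sum_{l\ge0}\frac{(d/k')_l}{(d/k)_l}\|f_l\|_2^2,
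\]
where $f_l$ is the component of degree $l$. Hence $\|\CC_0f\|_k^2\le\sup_{j\ge1}e_j$, with $e_j=\rho_{2j}^2(d/k')_{2j}/(d/k)_{2j}$. We have $e_1\le k^2/r^2$ and
\[
e_{j+1}\le\frac{(j-s)^2}{(n/2+j)^2}\cdot\frac{(n+2j)^2}{(2j)^2}\,e_j=\frac{(j-s)^2}{j^2}\,e_j .
\]
The factor $|j-s|/j$ is at most $1$ for $j\ge s/2$, and at most $s/j$ otherwise. So $\|\CC_0f\|_k\le e^sk/r$. Expanding the exponential completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:local}}

For $t\ge-1$ let
\[
E(t)=\frac{r+1}\alpha\big(1+\alpha t-(1+t)^\alpha\big),\qquad l(t)=\min\{r,\log(e+|t|)\}\ge1 .
\]
Then $E(0)=E'(0)=0$ and $E''(t)=(1+t)^{\alpha-2}$. For $t\ge0$, the derivative $E'(t)$ is comparable to $\min\{r,\log(1+t)\}$. Consequently
\begin{equation}\label{eq:E}
E(t)\le C|t|\,l(t),\qquad E(t)\ge\frac{t^2}{2.42}\ \ (t\le0.1),\qquad E(t)\ge c\,t\,l(t)\ \ (t\ge0.1).
\end{equation}
For every density of mean one, $\av{E(\mu-1)}=\frac{r+1}\alpha(1-\NN^\alpha)$, and so
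\begin{equation}\label{eq:EN}
(r+1)(1-\NN)\le\av{E(\mu-1)}\le(r+1)(1-\NN)/\NN .
\end{equation}

Put $v=\mu-1$ and $\eps=\av{E(v)}$. We may assume that $\eps>0$. By \eqref{eq:EN}, $\eps\le4\eps_0$. A suitable choice of $c$ in $\eps_0=c^{1+p}$ makes $\eps$ smaller than any given absolute constant, and ensures that $L\le\lambda:=\eps^{-1/5}$. Split $v=v_1+v_2$ with $v_1=\min\{v,0.1\}$. By \eqref{eq:E},
\[
\|v_1\|_2^2\le2.42\,\eps,\qquad \av{v_2}\le\av{v_2\,l(v_2)}\le C\eps .
\]
Let $\varphi=\CC\mu-1=\CC_0v_1+\CC_0v_2$, which has mean zero.

\emph{The variance of $\varphi$.} For $\|f\|_2\le1$ put $y=r|\CC_0f|/L\le r$. Distinguishing whether or not $y\le\log((e+v_2)/\eps)$, we find
\[
v_2\,y\le v_2\,l(v_2)+v_2\log(1/\eps)+\eps e^{2y}.
\]
Since $\CC_0$ is symmetric, Lemma~\ref{lem:exp} and duality give $r\|\CC_0v_2\|_2\le CL\eps\log(1/\eps)$. By isotropy, $\varphi$ contains only harmonics of degree at least four. Project both terms of $\varphi$ onto these harmonics and use \eqref{eq:gap}. We obtain
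\begin{equation}\label{eq:L2}
(r+1)\|\varphi\|_2\le\tfrac12\sqrt{2.42\,\eps}+C\eps^{4/5}\log(1/\eps)\le\sqrt{0.7\,\eps}.
\end{equation}

\emph{The lower tail of $\varphi$.} Pointwise, $\varphi\ge-L\|v_1\|_2-\av{v_2}\ge-\frac12$. Since $\lambda L\|v_1\|_2\le1$, Lemma~\ref{lem:exp} gives $\av{e^{-2\lambda r\CC_0v_1}}\le2$.

To treat $v_2$, we apply the centroid inequality to the amplified density
\[
\mu'=1+2\lambda(v_2-\av{v_2})\ge\tfrac12 .
\]
By \eqref{eq:E}, $\av{E(\mu'-1)}\le C\eps\lambda\log\lambda\le1$. Hence $\NN(\mu')\ge r/(r+1)$ by \eqref{eq:EN}, and Lemma~\ref{lem:flow}(ii) yields
\[
\av{e^{-2\lambda r\CC_0v_2}}\le\av{(\CC\mu')^{-r}}\le\NN(\mu')^{-r}\le e .
\]
By Cauchy--Schwarz, $\av{e^{-\lambda r\varphi}}\le3$.

\emph{Conclusion.} Where $\varphi\ge-\frac1{10(r+2)}$, Taylor's formula gives
\[
(1+\varphi)^{-r}-1+r\varphi\le\tfrac59r(r+1)\varphi^2 .
\]
Elsewhere $r\varphi\le-\frac1{30}$, and the same expression is at most
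\[
e^{-2r\varphi}\le e^{-(\lambda-2)/30}e^{-\lambda r\varphi}.
\]
Averaging and using \eqref{eq:L2}, we get for small $\eps$
\[
\Phi(\mu)^{-r}-1\le\frac59\cdot\frac{0.7\,r\eps}{r+1}+3e^{-(\lambda-2)/30}\le\frac{0.4\,r\eps}{r+1}.
\]
By \eqref{eq:EN}, it follows that
\[
1-\Phi(\mu)\le\frac{0.4\,\eps}{r+1}\le\frac{0.4\,(1-\NN(\mu))}{\NN(\mu)}\le\frac{1-\NN(\mu)}2 .
\]
This proves the proposition. \qed

\end{document}
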